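\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\scol}{scol}
\DeclareMathOperator{\wcol}{wcol}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}

\title{Uniform Well-Orderings for Generalized Coloring Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Van den Heuvel and Kierstead proved that a finite graph has one ordering that is good for the generalized coloring numbers at every distance. They also showed that their resulting characterization of nowhere dense classes is not inherited by subgraphs.

We give characterizations that are inherited. A class is nowhere dense if and only if every graph, of any cardinality, whose finite subgraphs come from the class has one well-ordering in which all weakly reachable sets are finite. This follows from an exact description of the infinite generalized coloring numbers by subdivisions. In finite terms, each graph in a nowhere dense class has one ordering in which, at every fixed distance and for every $i$, each vertex weakly reaches only $i^{o(1)}$ of the first $i$ vertices.
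\end{abstract}

\section{Introduction and Main Results}

\subsection{Coloring Numbers}

Graphs are simple and may be infinite, and $\NN=\{1,2,\ldots\}$. Let $\sigma$ be a linear ordering of the vertices of $G=(V,E)$, let $x\in V$ and let $r\in\NN$. The set $W_r[G,\sigma,x]$ of \emph{weakly $r$-reachable} vertices consists of those $y$ that are the $\sigma$-least vertex of some $x,y$-path of length at most $r$. The set $S_r[G,\sigma,x]$ of \emph{strongly $r$-reachable} vertices consists of those $y\le_\sigma x$ that are joined to $x$ by a path of length at most $r$ whose internal vertices all come after $x$. Thus $S_r[G,\sigma,x]\subseteq W_r[G,\sigma,x]$.

For finite $G$, minimizing the largest size of these sets over $\sigma$ gives the numbers $\wcol_r(G)$ and $\scol_r(G)$ of Kierstead and Yang~\cite{KY}. They generalize the coloring number, which Erd\H{o}s and Hajnal~\cite{EH} introduced for infinite graphs. For an infinite cardinal $\kappa$, one writes $\col(G)\le\kappa$ if $V$ has a \emph{well-ordering} in which each vertex has fewer than $\kappa$ earlier neighbors. In the same way we write $\scol_r(G)\le\kappa$ if there is a well-ordering $\sigma$ with $|S_r[G,\sigma,x]|<\kappa$ for all $x$.

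We write $H\preceq_rG$ if $G$ has a subgraph obtained from $H$ by replacing its edges by internally disjoint paths of length at most $r$. For any graph $G$, put
\[w_r(G,m)=\max\{\wcol_r(H)\mid H\subseteq G,\ 1\le|V(H)|\le m\}.\]
We use the following standard facts, which can serve as definitions; see \cite{Zhu,NO}.

\begin{thm}\label{thm:facts}
Let $\GG$ be a class of finite graphs.
\begin{itemize}
\item[(a)] $\GG$ has bounded expansion if and only if $\sup_{G\in\GG}\wcol_r(G)<\infty$ for every $r$.
\item[(b)] $\GG$ is nowhere dense if and only if $\sup_{G\in\GG}w_r(G,m)=m^{o(1)}$ for every fixed $r$.
\item[(c)] $\GG$ is nowhere dense if and only if for every $r$ there is an $h\in\NN$ such that no $G\in\GG$ satisfies $K_h\preceq_rG$.
\end{itemize}
\end{thm}

Van den Heuvel and Kierstead~\cite{HK} proved that every finite graph has a single ordering that is good for all $r$ at once. A simpler proof appears in Siebertz's survey~\cite{Si}. For classes of polynomial expansion, a single ordering with polynomial strong reachability was recently obtained in~\cite{Shallow}.

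\subsection{The Guiding Question}

For bounded expansion, a uniform ordering of a graph also serves all its subgraphs. For nowhere dense classes the bound in \cite{HK} depends on the number of vertices, and Subsection~2.2 of that paper shows that no single ordering achieves the corresponding bound on every subgraph. This suggests the following problem.

\begin{problem}\label{prob}
Are the nowhere dense classes characterized by a property of one ordering, covering all distances, that survives when the ordering is restricted to a subgraph?
\end{problem}

We obtain such a property by passing to infinite graphs. Call $G$ a \emph{limit graph} of $\GG$ if each finite subgraph of $G$ is isomorphic to a subgraph of a member of $\GG$. Infinite graphs of this kind were already studied in the model-theoretic work of Podewski and Ziegler~\cite{PZ}.

\subsection{Results}

Our main theorem shows that, at infinite values, neither uniformity nor the passage from strong to weak reachability costs anything. It also identifies the obstructions exactly.

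\begin{thm}\label{thm:main}
Let $G$ be a graph, $\kappa$ an infinite regular cardinal, and $\varnothing\ne R\subseteq\NN$. The following are equivalent.
\begin{itemize}
\item[(a)] There is one well-ordering $\sigma$ with $|W_r[G,\sigma,x]|<\kappa$ for all $r\in R$ and all $x\in V$.
\item[(b)] $\scol_r(G)\le\kappa$ for each $r\in R$.
\item[(c)] $\col(H)\le\kappa$ whenever $r\in R$ and $H\preceq_rG$.
\end{itemize}
\end{thm}

The closest earlier result that we know is Pitz's proof~\cite{Pi} of Halin's conjecture: a connected graph has a normal spanning tree if and only if all its minors have countable coloring number. Theorem~\ref{thm:main} is a counterpart for bounded distances.

Two quantitative results accompany it. The first says that any ordering of a countable graph can be made uniform while delaying each vertex by only a constant factor, with bounds that depend on position and not on the size of the graph.

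\begin{thm}\label{thm:enum}
Let $G$ be finite or countably infinite, and let $\tau$ be an ordering of $V$ of type at most $\omega$. There is an ordering $\sigma=v_1,v_2,\ldots$ of $V$ such that, for all $i,r\in\NN$:
\begin{itemize}
\item[(a)] the $i$-th vertex of $\tau$ is among the first $16i$ vertices of $\sigma$;
\item[(b)] every $x\in V$ satisfies
\[\bigl|W_r[G,\sigma,x]\cap\{v_1,\ldots,v_i\}\bigr|\le\bigl(r\,2^{r+4}\,w_r(G,512i^3)\bigr)^r.\]
\end{itemize}
\end{thm}

\begin{thm}\label{thm:bounded}
Suppose that every finite subgraph $H$ of $G$ satisfies $\wcol_r(H)\le w(r)$ for all $r$. Put $b(r)=(r2^{r+4}w(r))^r$. Then $G$ has a well-ordering $\sigma$ with
\[|W_r[G,\sigma,x]|\le(2r\,b(r)+1)^r\qquad\text{for all $r\in\NN$ and $x\in V$.}\]
\end{thm}

For $r=1$, a bound of this type is due to Erd\H{o}s and Hajnal~\cite{EH}. We now obtain our answer to Problem~\ref{prob}.

\begin{cor}\label{cor:nd}
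For a class $\GG$ of finite graphs the following are equivalent.
\begin{itemize}
\item[(a)] $\GG$ is nowhere dense.
\item[(b)] Every limit graph $G$ of $\GG$ has a well-ordering $\sigma$ in which $W_r[G,\sigma,x]$ is finite for all $r$ and $x$.
\item[(c)] There is a function $g$ such that every finite or countably infinite limit graph $G$ of $\GG$ has an ordering $\sigma=v_1,v_2,\ldots$ with
\[\bigl|W_r[G,\sigma,x]\cap\{v_1,\ldots,v_i\}\bigr|\le g(r,\epsilon)\,i^\epsilon\qquad\text{for all $r$, $i$, $x$ and $\epsilon>0$.}\]
\end{itemize}
\end{cor}

\begin{cor}\label{cor:be}
A class $\GG$ of finite graphs has bounded expansion if and only if there is a function $c$ such that every limit graph $G$ of $\GG$ has a well-ordering $\sigma$ with $|W_r[G,\sigma,x]|\le c(r)$ for all $r$ and $x$.
\end{cor}

The property in Corollary~\ref{cor:nd}(b) passes to all subgraphs. So does the bound in (c), if vertices keep their original indices. Together, the two corollaries say that bounded expansion and nowhere denseness differ only in whether the reachable sets are \emph{bounded} or merely \emph{finite}.

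These results are new characterizations, and their scope is limited. They do not improve the known worst-case bounds for finite graphs, and they do not settle any of the major open conjectures of the area.

Section~\ref{sec:ex} contains examples, and Section~\ref{sec:fans} introduces the tool common to all the proofs. The main theorem is proved in Section~\ref{sec:main}. The quantitative theorems and the corollaries are proved in Section~\ref{sec:quant}.

\subsection{Terminology and Notation}

We work in ZFC. A chain of sets $(A_\alpha)$ is always increasing. It is \emph{continuous} if $A_\alpha=\bigcup_{\beta<\alpha}A_\beta$ at every limit ordinal $\alpha$.

For an uncountable regular cardinal $\lambda$, a \emph{club} is a closed unbounded subset of $\lambda$, and a set is \emph{stationary} if it meets every club. We use three basic facts.
\begin{itemize}
\item The ordinals closed under a given function $\lambda\to\lambda$ form a club.
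\item The intersection of a stationary set with a club is stationary.
\item If a stationary set is split into countably many parts, then one part is stationary.
\end{itemize}

\section{Examples}\label{sec:ex}

\subsection{Countable Graphs Do Not Suffice}

In an ordering of type $\omega$ each vertex has finitely many predecessors. Hence every countable graph satisfies the conclusion of Corollary~\ref{cor:nd}(b), and uncountable graphs are needed there. They distinguish every distance from the next.

\begin{example}\label{ex:clique}
Let $G$ be obtained from $K_{\aleph_1}$ by replacing every edge by a path of length $r+1$. Then $\scol_r(G)\le\aleph_0$, but not $\scol_{r+1}(G)\le\aleph_0$.
\end{example}

\begin{proof}
Put the branch vertices first. A branch vertex then strongly $r$-reaches only itself, and any other vertex strongly reaches only vertices of its own subdivided edge.

In every well-ordering of $K_{\aleph_1}$ some vertex has infinitely many predecessors. Since $K_{\aleph_1}\preceq_{r+1}G$, the second assertion follows from the implication (b)$\Rightarrow$(c) of Theorem~\ref{thm:main}.
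\end{proof}

\subsection{Finite Distances Do Not Control Distance Infinity}

\begin{example}
There is a graph that has a well-ordering with all sets $W_r$, $r\in\NN$, finite, but no well-ordering in which strong reachability along paths of arbitrary length is finite.
\end{example}

\begin{proof}
Take vertices $a_1,a_2,\ldots$ and a set $B$ of size $\aleph_1$. Join $a_n$ to each $b\in B$ by a new path of length $n$. Order the $a_n$ first, then $B$, then the remaining vertices. Each $a_n$ has finitely many predecessors. A vertex of $B$ strongly $r$-reaches only itself and $a_1,\ldots,a_r$. Any other vertex strongly reaches only vertices of its own path. Theorem~\ref{thm:main} now gives the first assertion.

Suppose that some well-ordering has finite strong reachability along paths of arbitrary length. Each path joining a vertex $x$ to an earlier vertex contains a vertex other than $x$ that is strongly reachable from $x$. So each $a_n$ is preceded by only finitely many vertices of $B$, and some $b\in B$ comes after every $a_n$. The infinitely many paths at $b$ now give a contradiction.
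\end{proof}

\section{Inspiration for the Proof of the Main Theorem}\label{sec:fans}

As in Dvo\v{r}\'ak's treatment of admissibility~\cite{Dv}, we count disjoint paths in place of reachable vertices. For $u\notin T\subseteq V$, an \emph{$r$-fan from $u$ to $T$} is a set of paths of length at most $r$, each going from $u$ to a vertex of $T$, any two of which share only $u$. Its \emph{size} is the number of paths. We use three observations.

\begin{itemize}
\item[(F1)] A fan to $T\cup T'$ splits into a fan to $T$ and a fan to $T'$.
\item[(F2)] If $u\notin T'\supseteq T$, then stopping each path at its first vertex in $T'$ turns a fan to $T$ into a fan to $T'$ of the same size.
\item[(F3)] If $F$ is a maximal $r$-fan from $u$ to $T$, then $V(F)\setminus\{u\}$ meets every path of length at most $r$ from $u$ to $T$.
\end{itemize}

The next lemma is a version of the usual argument that bounds weak reachability by admissibility.

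\begin{lem}\label{lem:tree}
Let $\sigma$ be a linear ordering of $V$, let $T\subseteq V$ and let $r\in\NN$. Suppose that for every $u\in V$ a set $X(u)\not\ni u$ meets all paths of length at most $r$ from $u$ to $\{y\in T\mid y<_\sigma u\}$. For $x\in V$ put $X^0=\{x\}$ and $X^{s+1}=\bigcup_{u\in X^s}X(u)$. Then
\[W_r[G,\sigma,x]\cap T\subseteq X^0\cup\dots\cup X^r.\]
In particular, if $|X(u)|\le q<\infty$ for all $u$, then the left side has at most $(q+1)^r$ elements.
\end{lem}

\begin{proof}
Let $P$ witness that $y\in T$ is weakly $r$-reachable from $x$. If $u\ne y$ lies on $P$, then $y<_\sigma u$. Hence $X(u)$ contains a vertex of $P$ that is closer to $y$ along $P$ than $u$ is. Starting at $x$, we arrive at $y$ after at most $r$ such steps.
\end{proof}

So it is enough to find a well-ordering in which no vertex has a large fan to its predecessors. By (F1), such an ordering can be assembled in layers, provided that no vertex has a large fan to the earlier layers.

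For $r=1$ this is the classical approach to the coloring number. Its treatment of singular cardinals goes back to Shelah~\cite{Sh}, and we follow the pattern of Bowler, Carmesin, Komj\'ath and Reiher~\cite{BCKR}. Longer paths cause two additional difficulties. The end of one path may be internal to another, which we handle by a two-coloring in Claim~\ref{cl:stat}. Also, closing a set under earlier neighbors must be replaced by closing it under the sets from (F3).

\section{The Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b).

Assume (b). Let $H\preceq_rG$ with $r\in R$, and let $\sigma$ witness $\scol_r(G)\le\kappa$. Regard $V(H)$ as a subset of $V$, and fix $v\in V(H)$. For each earlier neighbor of $v$ in $H$, follow the corresponding path from $v$ to its first vertex that precedes $v$. These vertices are distinct and lie in $S_r[G,\sigma,v]$. So $\sigma$ witnesses $\col(H)\le\kappa$, which proves (c).

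Now assume (c). Call a fan \emph{large} if it has size $\kappa$ and is an $r$-fan for some $r\in R$. All fans are taken in $G$. A well-ordering of a set $A\subseteq V$ is \emph{good} if no vertex of $A$ has a large fan to the set of its predecessors in $A$. Restrictions of good orderings are good.

It suffices to find a good ordering of $V$. Indeed, for each $r\in R$, (F3) then supplies sets $X(u)$ of size less than $\kappa$. As $\kappa$ is regular, Lemma~\ref{lem:tree} with $T=V$ gives (a).

\begin{claim}\label{cl:glue}
Let $(A_\alpha)_{\alpha<\delta}$ be a continuous chain, with $\delta$ a limit ordinal. Suppose that $A_0$ and all the sets $A_{\alpha+1}\setminus A_\alpha$ have good orderings, and that no vertex of $A_{\alpha+1}\setminus A_\alpha$ has a large fan to $A_\alpha$. Then $\bigcup_\alpha A_\alpha$ has a good ordering.
\end{claim}

\begin{proof}
Concatenate the orderings. By (F1), a large fan to the predecessors of a vertex would contain a large fan either to the earlier layers or to the predecessors in its own layer.
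\end{proof}

\begin{claim}\label{cl:stat}
Let $\lambda>\kappa$ be regular, and let $(A_\alpha)_{\alpha<\lambda}$ be a continuous chain of subsets of $V$ of size less than $\lambda$, with union $A$. Let $E$ be the set of those $\alpha$ for which some vertex of $A\setminus A_\alpha$ has a large fan to $A_\alpha$. Then $E$ is not stationary.
\end{claim}

\begin{proof}
Suppose that it is. For $\alpha\in E$ choose $v_\alpha\in A\setminus A_\alpha$ and a large fan $F_\alpha$ from $v_\alpha$ to $A_\alpha$. These fans may leave $A$, so we enlarge the chain:
\[B_\alpha=A_\alpha\cup\bigcup_{\beta\in E,\ \beta<\alpha}V(F_\beta).\]
This is again a continuous chain of sets of size less than $\lambda$. For each $\beta\in E$, the set $V(F_\beta)\cap A$ lies in some $A_{f(\beta)}$ with $f(\beta)<\lambda$. Hence $B_\alpha\cap A=A_\alpha$ for all $\alpha$ in a club. Let $E'$ be the intersection of $E$ with that club. It is stationary, and $v_\alpha\notin B_\alpha$ for $\alpha\in E'$.

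For $\alpha\in E'$, stop each path of $F_\alpha$ at its first vertex in $B_\alpha$, and call that vertex the \emph{tip} of the path. Below we consider only these shortened paths. The vertex $v_\alpha$ and all internal vertices of its paths lie in $B_{\alpha+1}\setminus B_\alpha$. These sets are disjoint for different $\alpha$. Consequently:
\begin{itemize}
\item every vertex is internal to at most one path;
\item no $v_\alpha$ is internal to a path;
\item the tip of a path from $v_\alpha$ can only be internal to a path from some $v_\beta$ with $\beta<\alpha$.
\end{itemize}

Color the paths by recursion on $\alpha$. A path is blue if its tip is internal to a red path, and red otherwise. Then no tip is internal to a path of the same color as its own path.

For each $\alpha\in E'$, some color occurs on $\kappa$ of the paths from $v_\alpha$. As there are two colors and $R$ is countable, we find a stationary set $E''\subseteq E'$, one color and one $r\in R$ such that each $v_\alpha$, $\alpha\in E''$, has an $r$-fan of size $\kappa$ in that color.

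Let $H$ be the graph that joins each such $v_\alpha$ to the tips of this fan. No edge arises twice, because the tips belonging to $\alpha$ are distinct and lie in $B_\alpha$, while $v_\beta\notin B_\alpha$ for $\beta\ge\alpha$. The paths are internally disjoint, and their internal vertices avoid $V(H)$. Thus $H\preceq_rG$.

By (c), $H$ has a well-ordering in which each vertex has fewer than $\kappa$ earlier neighbors. For all $\alpha$ in a club, $B_\alpha$ contains the earlier neighbors of every vertex of $B_\alpha\cap V(H)$. Take such an $\alpha$ in $E''$. Since $v_\alpha$ has $\kappa$ neighbors in $B_\alpha$, it precedes one of them. This forces $v_\alpha\in B_\alpha$, a contradiction.
\end{proof}

Call $Y\subseteq V$ \emph{closed} if no vertex of $V\setminus Y$ has a large fan to $Y$.

\begin{claim}\label{cl:closed}
Every $X\subseteq V$ of size $\mu\ge\kappa$ is contained in a closed set of size $\mu$.
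\end{claim}

\begin{proof}
Otherwise we can build a continuous chain of length $\mu^+$, starting from $X$, by always adding one vertex that has a large fan to the current set. Every index then belongs to the set $E$ of Claim~\ref{cl:stat}, which is impossible.
\end{proof}

We now prove by induction on $\lambda=|A|$ that every $A\subseteq V$ has a good ordering. If $\lambda\le\kappa$, any ordering of type at most $\kappa$ is good.

If $\lambda>\kappa$ is regular, write $A$ as the union of a continuous chain of $\lambda$ sets of smaller size. By Claim~\ref{cl:stat}, some club avoids $E$. Apply Claim~\ref{cl:glue} and the induction hypothesis to the subchain indexed by this club.

Finally, let $\lambda>\kappa$ be singular, of cofinality $\theta$. Choose a continuous, strictly increasing sequence of cardinals $(\lambda_i)_{i<\theta}$ with supremum $\lambda$ and with $\lambda_0\ge\max(\kappa,\theta)$. Write $A=\bigcup_{i<\theta}A_i$ with $|A_i|=\lambda_i$.

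By recursion on $n<\omega$ we construct, for all $i<\theta$, a closed set $V_{i,n}$ of size $\lambda_i$ together with a good ordering. The set $V_{i,n}$ will be an initial segment of $V_{i,n+1}$. Independently of these orderings, we fix an enumeration of each $V_{i,n}$ in type $\lambda_i$.

When a vertex $b$ first enters the $i$-th ordering, its set of predecessors there is fixed for good. For each $r\in R$ choose a maximal $r$-fan from $b$ to this set. Let $X_i(b)$ consist of the vertices other than $b$ on all these fans. Since the ordering is good, $|X_i(b)|\le\kappa$.

Let $V_{i,0}$ be a closed set of size $\lambda_i$ containing $A_i$. It has a good ordering by induction. Given all sets at stage $n$, use Claim~\ref{cl:closed} to choose a closed set $V_{i,n+1}$ of size $\lambda_i$ that contains:
\begin{itemize}
\item[(i)] $V_{j,n}$, for every $j\le i$;
\item[(ii)] the first $\lambda_i$ elements in the fixed enumeration of $V_{j,n}$, for every $j>i$;
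\item[(iii)] $X_{i+1}(b)$, for every $b\in V_{i,n}\cap V_{i+1,n}$.
\end{itemize}
Append a good ordering of $V_{i,n+1}\setminus V_{i,n}$, which exists by induction. The result is good by (F1), because $V_{i,n}$ is closed.

Put $V_i=\bigcup_nV_{i,n}$. The union of the orderings is a good ordering $<_i$ of $V_i$. By (i), the $V_i$ form a chain. By (ii) and the continuity of $(\lambda_i)$, this chain is continuous. By (i) and (iii), we have $X_{i+1}(b)\subseteq V_i$ for every $b\in V_i$.

Suppose that some $v\in V_{i+1}\setminus V_i$ has a large fan to $V_i$. By (F2) we may assume that each path meets $V_i$ only in its last vertex $b$. If $v<_{i+1}b$, then (F3) shows that this path meets $X_{i+1}(b)$. That is impossible, since $X_{i+1}(b)\subseteq V_i\setminus\{b\}$. Hence every path of the fan ends at a $<_{i+1}$-predecessor of $v$, although $<_{i+1}$ is good.

So no such $v$ exists. Claim~\ref{cl:glue} gives a good ordering of $\bigcup_iV_i$, and we restrict it to $A$.
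\end{proof}

\section{Quantitative Aspects}\label{sec:quant}

Fix a graph $G$ and put
\[t_r(m)=2^{r+2}\,w_r(G,m^3).\]
This is non-decreasing in $m$. The argument below is related to the closure lemmas of Drange et al.~\cite{Dr} and Eickmeyer et al.~\cite{Ei}. We need a form that treats all distances together and at most doubles the size of a set.

\begin{lem}\label{lem:heavy}
Let $Z\subseteq V$ with $1\le|Z|\le m$. Call $v\in Z$ \emph{heavy} if, for some $r$, it has an $r$-fan of size $t_r(m)$ to $Z\setminus\{v\}$. Then fewer than $|Z|/2$ vertices are heavy.
\end{lem}

\begin{proof}
Put $z=|Z|$. Fix $r$, let $w=w_r(G,m^3)$ and $t=t_r(m)$, and suppose that $n_r>0$ vertices have such an $r$-fan. Then $r<t<z$. Let $H$ be the union of $Z$ and one such fan for each of these vertices. It has at most $z+ztr\le m^3$ vertices, so it has an ordering $\pi$ with all sets $W_r[H,\pi,\cdot]$ of size at most $w$.

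Consider one of the fans, with center $v$. The $\pi$-least vertex of each path lies in $W_r[H,\pi,v]$. So on all but at most $w$ of the paths this least vertex is $v$. The other ends of those paths are at least $t-w$ vertices of $Z$ that weakly $r$-reach $v$.

Counting such pairs gives $n_r(t-w)\le zw$. Therefore $n_r\le z/(2^{r+2}-1)<z/2^{r+1}$, and we sum over $r\ge1$.
\end{proof}

\begin{lem}\label{lem:layers}
Let $A\subseteq V$ have an ordering $\tau$ of type at most $\omega$. Then $A$ has an ordering $\sigma=v_1,v_2,\ldots$ such that, for all $i$ and $r$:
\begin{itemize}
\item[(a)] the $i$-th vertex of $\tau$ is among the first $16i$ vertices of $\sigma$;
\item[(b)] for every $u\in A$, each $r$-fan in $G$ from $u$ to $\{v_j\mid j\le i,\ v_j<_\sigma u\}$ has size less than $2t_r(8i)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $m_j=2\cdot4^j$ and $Y_{-1}=\varnothing$. For $j\ge0$ we construct $Y_j\supseteq Y_{j-1}$ with $|Y_j|<m_j$ and with the following property:
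\begin{equation}\label{eq:closed}
\text{no vertex of $A\setminus Y_j$ has, for any $r$, an $r$-fan of size $t_r(m_j)$ to $Y_j$.}
\end{equation}

If $|A|\le4^j$, take $Y_j=A$. Otherwise enlarge $Y_{j-1}$ to size $4^j$ by adding the $\tau$-first available vertices. Then, as long as some vertex violates \eqref{eq:closed} for the current set, add it. This last step cannot occur $4^j$ times, for that would produce a set of size $m_j$ in which half the vertices are heavy, contrary to Lemma~\ref{lem:heavy}. So the process stops at a suitable set $Y_j$.

Order the layers $Y_j\setminus Y_{j-1}$ one after another. Within a layer, use Lemma~\ref{lem:heavy} with $m=m_j$ to choose a vertex that is not heavy, place it last, and repeat on the rest of the layer. By (F1) and \eqref{eq:closed}, a vertex in layer $j$ has no $r$-fan of size $2t_r(m_j)$ to its predecessors.

Since $|Y_{j-1}|<4^j/2$, the set $Y_j$ contains all vertices whose $\tau$-position is at most $4^j/2$. The least $j$ with $4^j/2\ge i$ satisfies $m_j<16i$. This proves (a), and shows that the layers exhaust $A$.

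For (b), let $v_i$ lie in layer $j$. If $j\ge1$, then $i>|Y_{j-1}|\ge4^{j-1}$. So in all cases $m_j\le8i$. For $u\in Y_j$, use the bound on fans to predecessors. For $u\notin Y_j$, use \eqref{eq:closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
Apply Lemma~\ref{lem:layers} with $A=V$. By (F3), Lemma~\ref{lem:tree} applies to $T=\{v_1,\ldots,v_i\}$ with
\[q=2r\,t_r(8i)=r\,2^{r+3}\,w_r(G,512i^3).\]
As $q+1\le2q$, the stated bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Theorem~\ref{thm:enum}, every finite subgraph has an ordering in which all sets $W_r$ have size at most $b(r)$, for all $r$. This property is inherited by subgraphs, and any failure of it is witnessed by finitely many paths. Compactness of the space of linear orderings of $V$ therefore gives a linear ordering $\pi$ with $|W_r[G,\pi,x]|\le b(r)$ for all $r$ and $x$. It need not be a well-ordering.

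Enumerate $V$ as $(x_\alpha)$. Let $B_\alpha$ be the smallest set that contains all $x_\beta$ with $\beta<\alpha$ and that contains $W_r[G,\pi,y]$ for each of its elements $y$ and each $r$. These sets form a continuous chain. Each layer $B_{\alpha+1}\setminus B_\alpha$ is countable, since it lies in the closure of the single vertex $x_\alpha$.

Let $v\notin B_\alpha$. Take a path of length at most $r$ from $v$ to $y\in B_\alpha$ that meets $B_\alpha$ only in $y$. Its $\pi$-least vertex belongs to $W_r[G,\pi,y]\subseteq B_\alpha$, and hence equals $y$. Thus $y\in W_r[G,\pi,v]$. By (F2), every $r$-fan from $v$ to $B_\alpha$ has size at most $b(r)$.

Order each layer by Lemma~\ref{lem:layers}, and concatenate the layers. This gives a well-ordering. By (F1), each $r$-fan from a vertex to its predecessors has size at most $b(r)+2^{r+3}w(r)\le2b(r)$. Now apply (F3) and Lemma~\ref{lem:tree} with $T=V$ and $q=2r\,b(r)$.
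\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nd}]
We use the following theorem of Erd\H{o}s and Hajnal~\cite{EH}: a graph whose coloring number is not at most $\aleph_0$ contains $K_{h,\aleph_1}$ for every $h\in\NN$.

Assume (a), and let $G$ be a limit graph. Suppose that some $H\preceq_rG$ fails to satisfy $\col(H)\le\aleph_0$. Then $K_h\preceq_2H$, and hence $K_h\preceq_{2r}G$, for every $h$. These subdivisions are finite, so they occur in members of $\GG$, contrary to Theorem~\ref{thm:facts}(c). Theorem~\ref{thm:main} with $\kappa=\aleph_0$ and $R=\NN$ now gives (b).

Suppose that (a) fails. By Theorem~\ref{thm:facts}(c) and Ramsey's theorem, there is an $\ell\in\NN$ such that, for every $h$, some member of $\GG$ contains $K_h$ with each edge replaced by a path of length exactly $\ell$. The corresponding subdivision of $K_{\aleph_1}$ is then a limit graph. As in Example~\ref{ex:clique}, it has no well-ordering with all sets $W_\ell$ finite. So (b) fails.

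Theorems~\ref{thm:facts}(b) and~\ref{thm:enum} show that (a) implies (c). Conversely, apply (c) to any $m$-vertex subgraph $H$ of a member of $\GG$, with $i=m$. This gives $\wcol_r(H)\le g(r,\epsilon)m^\epsilon$, and (a) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:be}]
One direction is Theorem~\ref{thm:bounded}, combined with Theorem~\ref{thm:facts}(a). For the other, the members of $\GG$ are themselves limit graphs.
\end{proof}

\section{Discussion}

The counterexample in \cite{HK} takes the last vertex of an ordering together with its neighbors, and compares its reachable set with the size of that small subgraph. Corollary~\ref{cor:nd}(c) shows that the difficulty disappears when the comparison is made with the position of the vertex. Part (b) removes the need for a numerical bound altogether.

Theorems~\ref{thm:enum} and~\ref{thm:bounded} have not been optimized. They also leave a gap. For uncountable limit graphs of a nowhere dense class we obtain finiteness, but no rate. It is natural to ask whether there is always a well-ordering in which the vertex at position $\delta+i$, with $\delta$ zero or a limit ordinal and $i$ finite, weakly $r$-reaches at most $g(r,\epsilon)(i+1)^\epsilon$ vertices. The proof of Theorem~\ref{thm:bounded} does not give this, since its compactness step needs bounds that do not depend on the size of the finite subgraph.

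\end{document}
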